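\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{tikz}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\p}{\mathsf{P}}
\newcommand{\Cmax}{C_{\mathsf{max}}}
\newcommand{\Prec}{\mathsf{prec}}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1}}

\title{An Elementary Proof of the Hardness of Scheduling With\\ Non-Uniform Communication Delays}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In scheduling with non-uniform communication delays, every precedence constraint carries its own waiting time, which is incurred when its two jobs run on different machines. Davies, Kulkarni, Rothvoss, Sandeep, Tarnawski and Zhang proved that the makespan cannot be approximated within $(\log n)^{1-\epsilon}$ unless NP has randomized quasi-polynomial time algorithms. Their proof rests on the inapproximability of job shops, and through it on PCPs.

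We give a short proof whose only outside ingredient is the NP-hardness of 3SAT. It adapts a recursive construction of Kasperski and Zieli\'nski for min-max cuts. The proof also yields a stronger theorem: the reduction is deterministic, all jobs have unit length, and the hardness factor is $2^{(\log n)^{1-\epsilon}}$.
\end{abstract}

\section{Introduction}
\label{sec:intro}

This paper concerns makespan minimization with communication delays, a model that goes back to Rayward-Smith~\cite{RS87} and to Papadimitriou and Yannakakis~\cite{PY90}. An instance consists of $n$ jobs with positive integer lengths $p_j$, a partial order $\prec$ on the jobs, and an integer delay $c_{jk}\ge 0$ for each pair $j\prec k$. A schedule gives each job $j$ one machine and a start time $S_j\ge 0$. The job occupies that machine during $[S_j,S_j+p_j)$, and jobs on one machine may not overlap. For each pair $j\prec k$ we require
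\[
S_k\ \ge\ S_j+p_j+
\begin{cases}
0 & \text{if $j$ and $k$ share a machine,}\\
c_{jk} & \text{otherwise.}
\end{cases}
\]
The makespan is $\max_j (S_j+p_j)$. With an unlimited supply of identical machines, the problem is written $\p\infty\mid\Prec,c_{jk}\mid\Cmax$.\footnote{The first field is $\p$ when the number of machines is part of the input and $\p M$ when it is a constant $M$. The entry $p_j=1$ indicates unit lengths. All logarithms are binary.}

Whether this problem has a constant factor approximation was asked in the open problem lists of Schuurman and Woeginger~\cite{SW99} and Bansal~\cite{Ban17}. Davies et al.~\cite[Theorem~1]{DKRSTZ22} gave a negative answer: for every $\epsilon>0$, there is no polynomial time $(\log n)^{1-\epsilon}$ approximation unless $\mathsf{NP}\subseteq\mathsf{ZTIME}(n^{(\log n)^{O(1)}})$. Their reduction is short because it starts from the job shop hardness theorem of Mastrolilli and Svensson~\cite{MS11}, which in turn starts from the PCP-based hardness of graph coloring. We show that all of this can be replaced by one induction.

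\begin{theorem}
\label{thm:main}
Let $\epsilon>0$ be a constant. Unless $\mathsf{NP}\subseteq\mathsf{DTIME}(n^{(\log n)^{O(1)}})$, no polynomial time algorithm approximates $\p\infty\mid\Prec,p_j=1,c_{jk}\mid\Cmax$ within a factor of $2^{(\log n)^{1-\epsilon}}$.
\end{theorem}

Since $y\le 2^y$ for all $y$ and $\mathsf{DTIME}(t)\subseteq\mathsf{ZTIME}(t)$, Theorem~\ref{thm:main} implies the theorem of Davies et al. As in their work, the bound also holds when the number of machines is part of the input.

\subsection{Our Techniques}

Davies et al.\ observed that a group of jobs can be forced onto one machine by giving it a common dummy successor with a very large delay. We use this device too. It leaves the scheduler free to decide which \emph{groups} share a machine, and we locate the hardness in that decision. The proof has two steps.

\begin{enumerate}
\item From a formula we build a precedence graph with two special groups. If they are put on different machines, some delays must be paid. For a satisfiable formula, one can arrange that every path pays at most once. For an unsatisfiable formula, some path pays $2^r$ times, where $r$ is the depth of a recursion.

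\item We take many copies of this graph and load them with filler jobs. A schedule that separates the special groups in no copy has to run all the fillers on a single machine.
\end{enumerate}

The first step is adapted from Kasperski and Zieli\'nski~\cite{KZ09}, who studied $s$--$t$ cuts that minimize the worst cost over a list of scenarios. They represent each clause by a three-edge $s$--$t$ path, charge for cutting contradictory literals, and repeatedly double the gap by substituting the graph into itself, in the spirit of~\cite{ABSS97}. Their list of scenarios is squared at every level, so they obtain a logarithmic factor. What we add is that delays can express this cut problem, with the directed paths of the precedence graph serving as the scenarios. These paths need not be listed, so each level multiplies the size only by a factor linear in the length of the formula.

\subsection{A Brief History of the Problem}

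\paragraph{Uniform delays.}
Even with unit jobs and unit delays, a ratio below $7/6$ is NP-hard to achieve~\cite{HLV94}. When all delays are equal, polylogarithmic approximations are known~\cite{DKRTZ20,MRSSV20}.

\paragraph{Non-uniform delays.}
The proof in~\cite{DKRSTZ22} passes through Unique Machine Precedence constraints Scheduling (UMPS), a generalization of job shops in which every job has a prescribed machine. It needs jobs of different lengths. Guruswami, Ren and Tang~\cite{GRT26} recently treated unit lengths by a reduction from PCP-based hardness results for hypergraph coloring. For UMPS, and hence for our problem, they prove NP-hardness of every constant factor. They also rule out a factor of $(\log n)^{\gamma}$, for some $\gamma>0$, under the assumption of Theorem~\ref{thm:main}. Without PCPs they obtain a factor of $4/3$ for UMPS.

\subsection{Discussion and Open Problems}

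Our reduction depends on the freedom to assign jobs to machines. It therefore gives no lower bound for UMPS, and the conjectures of~\cite{DKRSTZ22} on that problem are not affected. Two questions seem natural.
\begin{enumerate}
\item Is scheduling with non-uniform delays NP-hard to approximate within $n^{\delta}$ for some $\delta>0$?
\item Can a similarly elementary recursion give super-constant hardness for UMPS?
\end{enumerate}

\subsection{Organization}

Section~\ref{sec:gadget} constructs the gadget, and Section~\ref{sec:hardness} derives Theorem~\ref{thm:main} from it. Section~\ref{sec:fixed}, which the main proof does not need, determines the best approximation ratio on a fixed number of machines.

\section{The Splitting Gadget}
\label{sec:gadget}

In this section we ignore time and only count the delays paid along paths.

\begin{definition}[Gadgets and placements]
A \emph{gadget} is a directed acyclic graph whose nodes, called jobs, are partitioned into nonempty \emph{groups}. Two distinct groups are named \emph{left} and \emph{right}, and some of the arcs are marked as \emph{tolls}.

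A \emph{placement} sends each group, with all its jobs, to a machine. It \emph{splits} the gadget if the left and right groups go to different machines. A toll is \emph{paid} if its two ends are on different machines. The \emph{cost} of the placement is the largest number of paid tolls on a directed path.
\end{definition}

To \emph{merge} groups is to replace them by their union. Merging does not change the jobs or the arcs.

Throughout, $\varphi$ is a CNF formula with $q\ge1$ clauses of three literals each. Deciding whether such a formula is satisfiable is NP-complete~\cite{Karp72}.

\begin{lemma}
\label{lem:gadget}
For every $r\ge0$ there is a gadget $G_r$ with $2(3q)^r$ jobs, computable from $\varphi$ and $r$ in time polynomial in its size and that of $\varphi$, with the following properties.
\begin{enumerate}
\item[(a)] If $\varphi$ is satisfiable, some placement on two machines splits $G_r$ and has cost at most $1$.
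\item[(b)] If $\varphi$ is unsatisfiable, every placement that splits $G_r$, on any number of machines, has cost at least $2^r$.
\end{enumerate}
\end{lemma}

\begin{proof}
The gadget $G_0$ is a single toll $u\to v$, with left group $\{u\}$ and right group $\{v\}$. It satisfies (a) and (b). We continue by induction.

\step{Construction.}
To build $G_{r+1}$, take one copy of $G_r$ for each of the $3q$ occurrences of literals in $\varphi$, and label the copy with its literal (see Figure~\ref{fig:gadget}).
\begin{itemize}
\item Put the three copies of each clause in a row. Merge the right group of the first with the left group of the second, and the right group of the second with the left group of the third.
\item Merge the left groups of the first copies of all rows to form the left group of $G_{r+1}$. Merge the right groups of all third copies to form its right group.
\item For each variable $x$, add an arc from every job in a copy labeled $x$ to every job in a copy labeled $\neg x$. These new arcs are not tolls.
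\end{itemize}
Every new arc leads from a positive label to a negative one. Hence $G_{r+1}$ is acyclic, and
\begin{equation}
\label{eq:paths}
\text{each directed path stays in one copy, or meets exactly two, labeled $x$ and $\neg x$ for some $x$.}
\end{equation}
The number of jobs is multiplied by $3q$, as claimed.

\begin{figure}[t]
\centering
\begin{tikzpicture}[blk/.style={draw,thick,minimum width=1.5cm,minimum height=0.7cm},
                    grp/.style={circle,fill,inner sep=2pt}]
\node[grp,label=180:{left}] (L) at (0,0) {};
\node[grp,label=0:{right}] (R) at (10,0) {};
\node[blk] (a1) at (2,0.9) {$x$};
\node[blk] (a2) at (5,0.9) {$y$};
\node[blk] (a3) at (8,0.9) {$z$};
\node[blk] (b1) at (2,-0.9) {$\neg x$};
\node[blk] (b2) at (5,-0.9) {$w$};
\node[blk] (b3) at (8,-0.9) {$\neg y$};
\node[grp] at (3.5,0.9) {};
\node[grp] at (6.5,0.9) {};
\node[grp] at (3.5,-0.9) {};
\node[grp] at (6.5,-0.9) {};
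\draw (L) -- (a1.west) (a1) -- (a2) (a2) -- (a3) (a3.east) -- (R);
\draw (L) -- (b1.west) (b1) -- (b2) (b2) -- (b3) (b3.east) -- (R);
\draw[->,dashed,very thick] (a1) -- (b1);
\draw[->,dashed,very thick] (a2) -- (b3);
\end{tikzpicture}
\caption{The gadget $G_{r+1}$ for $(x\vee y\vee z)\wedge(\neg x\vee w\vee\neg y)$. Boxes are copies of $G_r$ and dots are merged groups. Thin lines show which groups are merged and are not arcs. A dashed arrow stands for all arcs from one copy to another.}
\label{fig:gadget}
\end{figure}

\step{Completeness.}
Fix a satisfying assignment, and in each row choose one copy whose label is true. Place the chosen copy by induction, with its left group on machine $0$ and its right group on machine $1$. Place the earlier copies of the row entirely on machine $0$, and the later ones entirely on machine $1$. This respects all merges and splits $G_{r+1}$. Only chosen copies contain paid tolls. Since $x$ and $\neg x$ are not both true, \eqref{eq:paths} shows that a path meets at most one chosen copy. So the cost is at most $1$.

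\step{Soundness.}
Let $\varphi$ be unsatisfiable, and take a placement that splits $G_{r+1}$. It induces a placement of each copy. The two ends of each row are on different machines, so each row contains a split copy. If no two split copies had opposite labels, we could make all their labels true and thereby satisfy $\varphi$. Thus there are split copies labeled $x$ and $\neg x$ for some variable $x$. By induction, each contains a path with at least $2^r$ paid tolls. A new arc joins the end of the first path to the start of the second, so the cost is at least $2^{r+1}$.
\end{proof}

\section{Hardness of Scheduling With Non-Uniform Communication Delays}
\label{sec:hardness}

We now prove Theorem~\ref{thm:main}. Let $r\ge1$ be a parameter and put $g=2^r$.

\step{Reduction.}
Let $H$ consist of $g$ disjoint copies of $G_r$, with their left groups merged into one. It has $U=2g(3q)^r$ jobs, and hence at most $U$ groups. The scheduling instance $I$ is obtained from $H$ as follows.
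\begin{enumerate}
\item Add $U$ new \emph{filler} jobs to each of the $g$ right groups.
\item For each group, create a \emph{dummy} job, with an arc into it from every job of the group.
\end{enumerate}
All jobs have length $1$, and $\prec$ is the transitive closure of the arcs. Tolls have delay $U$, arcs into dummies have delay $gU$, and all other pairs $j\prec k$ have delay $0$. It therefore suffices to check the precedence constraints of a schedule on the arcs. The number of jobs is
\begin{equation}
\label{eq:size}
n\ \le\ (g+2)U\ \le\ 2gU\ =\ 4(12q)^r .
\end{equation}

\step{Completeness.}
We show that if $\varphi$ is satisfiable, then $I$ has a schedule of makespan at most $4U$ on machines $0,1,\dots,g$.

Place the $i$th copy of $G_r$ by Lemma~\ref{lem:gadget}(a), with its left group on machine $0$ and its right group on machine $i$. Fillers and dummies go to the machine of their group, so no delay is incurred on an arc into a dummy.

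Name the jobs of $H$ by the integers $0,\dots,U-1$ in a topological order. Let $d(j)$ be the largest number of paid tolls on a path of $H$ ending at $j$. No arc joins two copies, so $d(j)\in\{0,1\}$. Start job $j$ at time
\[
S_j=j+U\cdot d(j).
\]
These times are distinct modulo $U$, so no two jobs of $H$ overlap, and all finish by time $2U$. For an arc $j\to k$ of $H$ we have $k\ge j+1$ and $d(k)\ge d(j)$, whence $S_k\ge S_j+1$. If the arc is a paid toll, then $d(k)\ge d(j)+1$, whence $S_k\ge S_j+1+U$. Finally, each machine $i\ge1$ runs its $U$ fillers during $[2U,3U)$, and the dummies run one at a time during $[3U,4U)$.

\step{Soundness.}
We show that if $\varphi$ is unsatisfiable, then every schedule of $I$, on any number of machines, has makespan at least $gU$.

If some job is not on the machine of its group's dummy, then a delay of $gU$ is incurred and we are done. Otherwise each group stays on one machine, and the schedule induces a placement of every copy of $G_r$. If no copy is split, all $gU$ fillers run on the machine of the common left group, which takes time $gU$. If some copy is split, Lemma~\ref{lem:gadget}(b) gives a directed path with at least $g$ paid tolls, and the delays along this path add up to at least $gU$.

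\step{Parameter analysis.}
We may assume $\epsilon<1$. Set
\[
L=\lceil\log(12q)\rceil\ge4,\qquad a=\lceil2/\epsilon\rceil\ge3,\qquad r=L^a .
\]
By~\eqref{eq:size}, $\log n\le 2+rL\le 2L^{a+1}$, so $I$ can be built in time quasi-polynomial in the size of $\varphi$. As $(a+1)(1-\epsilon)\le a-1$, we have
\[
(\log n)^{1-\epsilon}\ \le\ 2L^{a-1}\ \le\ r/2\ <\ r-2,
\qquad\text{and so}\qquad
2^{(\log n)^{1-\epsilon}}<g/4 .
\]
An algorithm with this approximation ratio thus returns a schedule of makespan less than $gU$ exactly when $\varphi$ is satisfiable. If it runs in polynomial time, we can decide 3SAT in deterministic quasi-polynomial time. This proves Theorem~\ref{thm:main}.\qed

\medskip
The completeness schedule uses only $g+1$ machines, so the same proof applies to the problem $\p\mid\Prec,p_j=1,c_{jk}\mid\Cmax$.

\section{Hardness on a Fixed Number of Machines}
\label{sec:fixed}

On $M$ machines, running all jobs on a single machine in topological order is an $M$-approximation. With other parameters, our reduction shows that this ratio is optimal.

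\begin{theorem}
\label{thm:fixed}
For every fixed $M\ge2$ and $\delta>0$, it is NP-hard to approximate $\p M\mid\Prec,p_j=1,c_{jk}\mid\Cmax$ within a factor of $M-\delta$.
\end{theorem}

\begin{proof}
Choose a positive integer $K$ with $MK/(K+3)>M-\delta$, and let $r=\lceil\log(MK)\rceil$. Form $H$ as in Section~\ref{sec:hardness}, but from $M-1$ copies of $G_r$, and let $U$ be its number of jobs. Add $KU$ fillers to each right group and also to the common left group. Add the dummies as before, now with delay $MKU$. Tolls again have delay $U$. Since $r$ is a constant, this takes polynomial time.

If $\varphi$ is satisfiable, schedule $H$ as before on machines $0,\dots,M-1$ by time $2U$. Each machine then runs its $KU$ fillers, and the dummies take at most $U$ further steps. The makespan is at most $(K+3)U$.

If $\varphi$ is unsatisfiable, then in every schedule either some job is separated from its dummy, or all $MKU$ fillers share a machine, or some copy is split and a path pays at least $2^r\ge MK$ tolls. In each case the makespan is at least $MKU>(M-\delta)(K+3)U$.
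\end{proof}

The last paragraph holds for any number of machines. So the proof also recovers, without PCPs, the result of~\cite{GRT26} that $\p\infty\mid\Prec,p_j=1,c_{jk}\mid\Cmax$ is NP-hard to approximate within any constant.

\begin{thebibliography}{DKRSTZ22}

\bibitem[ABSS97]{ABSS97}
S.~Arora, L.~Babai, J.~Stern, and Z.~Sweedyk.
The hardness of approximate optima in lattices, codes, and systems of linear equations.
\emph{J. Comput. Syst. Sci.}, 54(2), 1997.

\bibitem[Ban17]{Ban17}
N.~Bansal.
Scheduling open problems: old and new.
Talk at MAPSP, 2017.

\bibitem[DKRSTZ22]{DKRSTZ22}
S.~Davies, J.~Kulkarni, T.~Rothvoss, S.~Sandeep, J.~Tarnawski, and Y.~Zhang.
On the hardness of scheduling with non-uniform communication delays.
In \emph{SODA}, 2022. arXiv:2105.00111.

\bibitem[DKRTZ20]{DKRTZ20}
S.~Davies, J.~Kulkarni, T.~Rothvoss, J.~Tarnawski, and Y.~Zhang.
Scheduling with communication delays via LP hierarchies and clustering.
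In \emph{FOCS}, 2020. arXiv:2004.09682.

\bibitem[GRT26]{GRT26}
V.~Guruswami, X.~Ren, and S.~Tang.
Inapproximability of unique-machine precedence scheduling for unit-length jobs.
arXiv:2607.26590, 2026.

\bibitem[HLV94]{HLV94}
J.~A. Hoogeveen, J.~K. Lenstra, and B.~Veltman.
Three, four, five, six, or the complexity of scheduling with communication delays.
\emph{Oper. Res. Lett.}, 16(3), 1994.

\bibitem[Kar72]{Karp72}
R.~M. Karp.
Reducibility among combinatorial problems.
In \emph{Complexity of Computer Computations}. Plenum, 1972.

\bibitem[KZ09]{KZ09}
A.~Kasperski and P.~Zieli\'nski.
On the approximability of minmax (regret) network optimization problems.
\emph{Inf. Process. Lett.}, 109(5), 2009. arXiv:0804.0396.

\bibitem[MRSSV20]{MRSSV20}
B.~Maiti, R.~Rajaraman, D.~Stalfa, Z.~Svitkina, and A.~Vijayaraghavan.
Scheduling precedence-constrained jobs on related machines with communication delay.
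In \emph{FOCS}, 2020. arXiv:2004.10776.

\bibitem[MS11]{MS11}
M.~Mastrolilli and O.~Svensson.
Hardness of approximating flow and job shop scheduling problems.
\emph{J. ACM}, 58(5), Article 20, 2011.

\bibitem[PY90]{PY90}
C.~H. Papadimitriou and M.~Yannakakis.
Towards an architecture-independent analysis of parallel algorithms.
\emph{SIAM J. Comput.}, 19(2), 1990.

\bibitem[RS87]{RS87}
V.~J. Rayward-Smith.
UET scheduling with unit interprocessor communication delays.
\emph{Discrete Appl. Math.}, 18(1), 1987.

\bibitem[SW99]{SW99}
P.~Schuurman and G.~J. Woeginger.
Polynomial time approximation algorithms for machine scheduling: ten open problems.
\emph{J. Scheduling}, 2(5), 1999.

\end{thebibliography}
\end{document}
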